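\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of intermittency for the\\
stochastic heat equation with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Chong and Kevei showed that the stochastic heat equation with a centered
multiplicative L\'evy noise is intermittent of every order $p\in(1,3)$ in
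dimension $d=1$, and of orders close to $1+2/d$ in higher dimensions. We give a
short proof of their theorem and of its counterpart for intermittency fronts.
It uses neither decoupling nor renewal theory. The main step is a weighted moment
bound for Poisson integrals, which follows from the concavity of
$x\mapsto x^{p/2}$ and the compensation formula. The same argument gives
intermittency of every order $p\in(1,2)$ in dimension $d=2$, for nonlinear
coefficients and jumps of either sign.
\end{abstract}

\noindent\emph{AMS 2020 Subject Classifications:} primary: 60H15, 37H15;
secondary: 60G51, 60G44

\smallskip\noindent\emph{Keywords:} intermittency; intermittency fronts; L\'evy
noise; moment Lyapunov exponents; stochastic heat equation

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{SHE}
\partial_tY(t,x)=\frac\kappa2\Delta Y(t,x)+\sigma(Y(t,x))\dot\Lambda(t,x),
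\qquad Y(0,\cdot)=f,
\end{equation}
on $(0,\infty)\times\R^d$, with $\kappa>0$, a Lipschitz function $\sigma$ and a
bounded measurable function $f$. It is driven by the centered L\'evy white noise
\[
\Lambda(\dd t,\dd x)=\rho\,W(\dd t,\dd x)+\int_\R z\,(\mu-\nu)(\dd t,\dd x,\dd z).
\]
Here $\rho\in\R$, $W$ is a Gaussian space--time white noise, and $\mu$ is an
independent Poisson random measure with intensity
$\nu=\dd t\,\dd x\,\lambda(\dd z)$ for a L\'evy measure $\lambda$. As in
\cite{CK}, we assume throughout that for some $q\in[1,1+2/d)$,
\begin{equation}\label{standing}
\int_\R|z|^q\,\lambda(\dd z)<\infty,\qquad\text{and}\qquad \rho=0\ \text{ if } q<2 .
\end{equation}
Let $g(t,x)=(2\pi\kappa t)^{-d/2}e^{-|x|^2/(2\kappa t)}$ and
$Y_0(t,x)=\int_{\R^d}g(t,x-y)f(y)\,\dd y$. Under \eqref{standing} there is a
predictable random field $Y$, unique up to modifications, such that
$\sup_{t\le T,\,x\in\R^d}\E[|Y(t,x)|^q]<\infty$ for every $T$ and
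\begin{equation}\label{mild}
Y(t,x)=Y_0(t,x)+\int_0^t\int_{\R^d}g(t-s,x-y)\sigma(Y(s,y))\,\Lambda(\dd s,\dd y);
\end{equation}
see \cite{SLB,Chong}. We study the growth of the moments of this mild solution,
in the terminology of \cite[Definition~1.1]{CK}.

\begin{definition}
Let $p>0$ and $u_p(t,x):=\E[|Y(t,x)|^p]\in[0,\infty]$.
\begin{enumerate}
\item The \emph{moment Lyapunov exponents} are
\[
\un\gamma(p):=\liminf_{t\to\infty}\frac1t\inf_{x\in\R^d}\log u_p(t,x),\qquad
\ov\gamma(p):=\limsup_{t\to\infty}\frac1t\sup_{x\in\R^d}\log u_p(t,x).
\]
\emph{Weak intermittency of order $p$} means that
$0<\un\gamma(p)\le\ov\gamma(p)<\infty$.
\item Put
$\Gamma_p(\alpha):=\limsup_{t\to\infty}t^{-1}\sup_{|x|\ge\alpha t}\log u_p(t,x)$.
The \emph{intermittency fronts} are
\[
\un\lambda(p):=\sup\{\alpha>0:\Gamma_p(\alpha)>0\},\qquad
\ov\lambda(p):=\inf\{\alpha>0:\Gamma_p(\alpha)<0\},
\]
where $\sup\emptyset=0$ and $\inf\emptyset=\infty$. The front of order $p$ is
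\emph{linear} if $0<\un\lambda(p)\le\ov\lambda(p)<\infty$.
\end{enumerate}
\end{definition}

\subsection*{Review of literature}

For Gaussian noise, It\^o's isometry gives a convolution inequality for $u_2$,
from which Foondun and Khoshnevisan \cite{FK} and Conus and Khoshnevisan
\cite{CoK} derived lower bounds on the exponents and the fronts. In the presence
of jumps, moments of order $1+2/d$ are typically infinite, so for $d\ge2$ one has
to work with $p<2$.

Chong and Kevei \cite[Theorems~3.5 and~3.6]{CK} overcame this with a moment lower
bound for compensated Poisson integrals \cite[Lemma~3.4]{CK}. They prove it by
approximating with simple integrands, decoupling, conditioning on the number of
Poisson points and estimating fractional moments of the Poisson law. A further
inequality separates the initial condition from the stochastic integral. Integrals
of truncated heat kernels and the renewal theorem then give the result. Shiozawa
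and Wang \cite{SW} use the same lemma and renewal inequalities for the fractional
Laplacian.

Berger, Chong and Lacoin \cite{BCL} treat linear $\sigma$ and positive jumps by a
change of measure and coarse graining. In that setting they obtain much more,
namely intermittency of all orders $p>1$ in every dimension.

\subsection*{Summary of results}

Theorems~\ref{thm:I} and~\ref{thm:II} below contain Theorems~3.5 and~3.6 of
\cite{CK}. They need fewer hypotheses, and they extend the one-dimensional
conclusion to $d=2$, where \cite{CK} left it open. To our knowledge this
extension is new for nonlinear $\sigma$. The other results of \cite{CK}, such as
those on noises with drift and on the asymptotics of the exponents, are not
discussed.

From \cite{CK} we keep the plan of proving $u_p\ge w*u_p$ for a kernel $w$ of
large mass, and the idea of discarding small jumps and small values of $g$. The
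simplification lies in how this inequality is obtained. If $Q$ is the sum of the
squared jumps of the stochastic integral, we follow $Q^{p/2}$ from jump to jump
and bound each increment by concavity (Lemma~\ref{lem:key}). Summing the
increments of a concave function in this way is a classical device in martingale
theory; see \cite{B73,Garsia}. It handles random integrands directly, so there is
nothing to decouple.

The resulting bound contains a free weight, which we choose so that only
integrals of powers of the Gaussian density have to be computed. Our choice for
$d\le2$ imitates the second moment calculation and was suggested by the
martingale convexity inequality of Ricard and Xu \cite{RX}, which is not used in
the proof. Finally, $w$ has bounded support in time, so plain iteration replaces
the renewal theorem.

We write $\|\cdot\|_p$ for the $L^p(\Omega)$-norm and $C$ for constants that may
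differ between occurrences. We abbreviate $\int_a^b\int_{\R^d}$ to $\iint_a^b$
and $\int_a^b\int_{\R^d}\int_\R$ to $\iiint_a^b$. The only fact needed about
powers of the heat kernel is
\begin{equation}\label{gp}
\int_{\R^d}g^p(s,y)\,\dd y=p^{-d/2}(2\pi\kappa s)^{-d(p-1)/2},\qquad p>0 .
\end{equation}

\section{Intermittency upper bounds}\label{sec:upper}

The upper bounds come from the usual weighted contraction argument, as in
\cite{CoK} and \cite[Section~2]{CK}. We record them to complete the statement of
intermittency. They are not used for the lower bounds.

\begin{proposition}\label{prop:upper}
Let $p\in[1,1+2/d)$ and $\int_{|z|>1}|z|^p\,\lambda(\dd z)<\infty$.
\begin{enumerate}
\item The exponent $\ov\gamma(p)$ is finite.
\item If $\sigma(0)=0$ and $f(x)=O(e^{-c|x|})$ for some $c>0$, then
$\ov\lambda(p)$ is finite.
\end{enumerate}
\end{proposition}

\section{Intermittency lower bounds}\label{sec:lower}

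\subsection{A weighted moment bound}

The following inequality is the main tool.

\begin{lemma}\label{lem:key}
Let $p\in(1,2)$ and $t>0$. Let $H(s,y,z)$ be predictable, and let
$\theta(s,y,z)$ be a deterministic measurable function with values in $[0,1]$ and
$\iiint_0^t\theta\,\dd\nu<\infty$. Then
\begin{equation}\label{key}
\iiint_0^t\theta^{1-\frac p2}\,\E[|H|^p]\,\dd\nu
\le\left(1+\iiint_0^t\theta\,\dd\nu\right)
\E\left[\left(\iiint_0^tH^2\,\dd\mu\right)^{\frac p2}\right].
\end{equation}
\end{lemma}

Taking $\theta=\one_A/(1\vee\nu(A))$ and applying Burkholder's inequality gives
the bound of \cite[Lemma~3.4]{CK} for integrals over a set $A$ of finite measure.

From now on $\lambda\not\equiv0$. Fix $\delta\in(0,1]$ such that
$\ell:=\lambda(\{|z|>\delta\})>0$. Then $\ell<\infty$, and we put
\[
c_\lambda:=\frac{\delta^2\ell}{1+\ell},\qquad
L_\sigma:=\inf_{x\ne0}\frac{|\sigma(x)|}{|x|},\qquad
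L_f:=\inf_{x\in\R^d}f(x).
\]
By a \emph{weight} we mean a measurable function
$\varphi\colon(0,\infty)\times\R^d\to[0,1]$ with $\iint_0^\infty\varphi\le1$.

\begin{proposition}\label{prop:conv}
Let $p\in(1,2)$, let $\varphi$ be a weight, and define
\begin{equation}\label{w}
w:=c_\lambda(p-1)^pL_\sigma^p\;\varphi^{1-\frac p2}g^p .
\end{equation}
Then for all $t>0$ and $x\in\R^d$, we have $u_p(t,x)\ge|Y_0(t,x)|^p$ and
\begin{equation}\label{conv}
u_p(t,x)\ge\iint_0^tw(s,y)\,u_p(t-s,x-y)\,\dd y\,\dd s .
\end{equation}
\end{proposition}

\subsection{Exponents and fronts}

The main theorem concerns initial conditions that are bounded away from zero.

\begin{theorem}[Lyapunov exponents]\label{thm:I}
Suppose that $\lambda\not\equiv0$, $L_\sigma>0$ and $L_f>0$.
\begin{enumerate}
\item There is $p_0=p_0(\lambda,\kappa,L_\sigma)\in[1,1+2/d)$ such that
$\un\gamma(p)>0$ whenever $p_0<p<1+2/d$.
\item For each $p\in(1,1+2/d)$ there is
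$\kappa_0=\kappa_0(\lambda,p,L_\sigma)\in(0,\infty]$ such that $\un\gamma(p)>0$
whenever $\kappa<\kappa_0$.
\item For each $p\in(1,1+2/d)$ and $\kappa>0$ there is
$L_0=L_0(\lambda,p,\kappa)\in[0,\infty)$ such that $\un\gamma(p)>0$ whenever
$L_\sigma>L_0$.
\item If $d\in\{1,2\}$, the above holds with $p_0=1$, $\kappa_0=\infty$ and
$L_0=0$.
\end{enumerate}
\end{theorem}

The second theorem allows $f$ to decay.

\begin{theorem}[Fronts]\label{thm:II}
Suppose that $\lambda\not\equiv0$, that $L_\sigma>0$, and that $f$ is nonnegative
and not almost everywhere zero. Then statements (1)--(4) of Theorem~\ref{thm:I}
hold with $\un\lambda(p)$ in place of $\un\gamma(p)$.
\end{theorem}

\begin{remark}
In \cite{CK}, both theorems carry the additional hypothesis
$\int_{|z|>1}|z|^{1+2/d}\,\lambda(\dd z)<\infty$, and the second also requires
$\sigma(0)=0$ and exponential decay of $f$. Under these hypotheses,
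Proposition~\ref{prop:upper} supplies the matching upper bounds. The conclusions
then become weak intermittency and a linear front of order $p$, respectively.
\end{remark}

\begin{remark}
For $d\ge3$, our argument does not reach all $p>1$ at fixed $\kappa$ and
$\sigma$. In particular, it does not replace that of \cite{BCL} for linear
$\sigma$ and positive jumps.
\end{remark}

\section{Proofs}

\subsection{Proof for Section~\ref{sec:upper}}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Jensen's inequality we may assume $p\ge q$, so that
$\int|z|^p\,\lambda(\dd z)<\infty$. Set $c=0$ in part (1). For predictable
$\Psi$,
\[
\left\|\iint_0^t\Psi\,\dd\Lambda\right\|_p
\le C\left(\iint_0^t\|\Psi\|_p^p\right)^{\frac1p}
+C\one_{\{p\ge2\}}\left(\iint_0^t\|\Psi\|_p^2\right)^{\frac12}.
\]
This is the standard upper bound for Poisson integrals \cite[Theorem~1]{MR},
combined with the Burkholder--Davis--Gundy (BDG) inequality for the Gaussian part
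and Minkowski's inequality. Define
\[
\|\Phi\|_{(\beta)}:=\sup_{t,x}e^{-\beta t+c|x|}\|\Phi(t,x)\|_p,\qquad
G_k(\beta):=\left(\iint_0^\infty
\bigl(g(s,y)e^{-\beta s+c|y|}\bigr)^k\,\dd y\,\dd s\right)^{\frac1k}.
\]
Since $|x|\le|x-y|+|y|$, the linear map
$\Phi\mapsto\iint_0^tg(t-s,x-y)\Phi(s,y)\,\Lambda(\dd s,\dd y)$ has norm at most
$CG_p(\beta)+C\one_{\{p\ge2\}}G_2(\beta)$ with respect to $\|\cdot\|_{(\beta)}$.
This bound tends to $0$ as $\beta\to\infty$, because
$\int g^k(s,y)e^{kc|y|}\,\dd y\le Cs^{-d(k-1)/2}e^{Cs}$ and $d(k-1)/2<1$ for the
values of $k$ that occur.

Moreover, $|Y_0(t,x)|\le Ce^{Ct-c|x|}$, and $\sigma(0)=0$ if $c>0$. Hence for
large $\beta$ the Picard iteration for \eqref{mild} is a contraction in
$\|\cdot\|_{(\beta)}$. Its limit is $Y$ by uniqueness. Thus
$u_p(t,x)\le Ce^{p(\beta t-c|x|)}$, which gives $\ov\gamma(p)\le p\beta$ and, if
$c>0$, $\ov\lambda(p)\le\beta/c$.
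\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}}

We rely on two classical results. The first is the \emph{compensation formula}
\cite[Section~II.1]{JS}: for nonnegative predictable $F$, we have
$\E[\int F\,\dd\mu]=\E[\int F\,\dd\nu]$. The second is \emph{Burkholder's
inequality} \cite{B88}: if $M$ is a c\`adl\`ag martingale with quadratic
variation $[M]$ and $p\in(1,2)$, then
\begin{equation}\label{burk}
\E[|M_t|^p]\ge(p-1)^p\,\E\bigl[[M]_t^{p/2}\bigr].
\end{equation}
The discrete-time inequality implies this form by Fatou's lemma along
partitions.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $r=p/2$ and $Q_s=\iiint_0^sH^2\,\dd\mu$. We may assume $\E[Q_t^r]<\infty$.
For $a\ge0$, $h\in\R$ and $\theta\in(0,1]$, monotonicity and concavity of
$x\mapsto x^r$ give
\[
(a+h^2)^r\ge\left((1-\theta)a+\theta\,\frac{h^2}{\theta}\right)^r
\ge(1-\theta)a^r+\theta^{1-r}|h|^p .
\]
The inequality between the outer terms also holds for $\theta=0$. With
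$a=Q_{s-}\le Q_t$ and $h=H(s,y,z)$, it yields
\[
\theta^{1-r}|H|^p\le\bigl\{(Q_{s-}+H^2)^r-Q_{s-}^r\bigr\}+\theta\,Q_t^r .
\]
Integrate against $\nu$ and take expectations. The last term contributes
$\E[Q_t^r]\iiint_0^t\theta\,\dd\nu$. The term in braces is nonnegative and
predictable, so for this term $\nu$ may be replaced by $\mu$. Almost surely, no
two atoms of $\mu$ have the same time coordinate, and hence its contribution is
\[
\E\Bigg[\sum_{0<s\le t}\bigl(Q_s^r-Q_{s-}^r\bigr)\Bigg]\le\E[Q_t^r].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Fix $(t,x)$, put $\Psi(s,y)=g(t-s,x-y)\sigma(Y(s,y))$ and consider
\[
M_v=Y_0(t,x)+\iint_0^v\Psi\,\dd\Lambda,\qquad v\in[0,t].
\]
Then $M_t=Y(t,x)$, and with $H(s,y,z)=\Psi(s,y)z$,
\[
[M]_t=\rho^2\iint_0^t\Psi^2\,\dd y\,\dd s+\iiint_0^tH^2\,\dd\mu .
\]
For $k=q\wedge2$, subadditivity of $x\mapsto x^{k/2}$, \eqref{standing} and
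\eqref{gp} give $\E[[M]_t^{k/2}]\le C\iint_0^t\E[|\Psi|^k]<\infty$. So $M$ is a
true martingale by the BDG inequality, and Jensen's inequality gives
$u_p(t,x)\ge|Y_0(t,x)|^p$.

Now apply \eqref{burk}, and then Lemma~\ref{lem:key} with
$\theta(s,y,z)=\varphi(t-s,x-y)\one_{\{|z|>\delta\}}$. Since
$\iiint_0^t\theta\,\dd\nu\le\ell$, we obtain
\[
u_p(t,x)\ge\frac{(p-1)^p}{1+\ell}\int_{|z|>\delta}|z|^p\,\lambda(\dd z)
\iint_0^t\bigl(\varphi^{1-\frac p2}g^p\bigr)(t-s,x-y)\,
\E[|\sigma(Y(s,y))|^p]\,\dd y\,\dd s .
\]
The integral in $z$ is at least $\delta^2\ell$, and
$|\sigma(Y)|\ge L_\sigma|Y|$. This proves \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Orders $p\ge2$ occur only for $d=1$, and for them the claim follows from the case
$p=3/2$ by Jensen's inequality. So let $p<2$. In each case of the theorem we
exhibit $T<\infty$ and a weight $\varphi$, even in $y$ and vanishing for $s>T$,
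whose kernel \eqref{w} satisfies
\begin{equation}\label{mass}
\iint_0^Tw(s,y)\,\dd y\,\dd s>2 .
\end{equation}

\emph{The case $d\le2$.} By \eqref{gp},
$N_T:=\iint_1^Tg^2=\int_1^T(4\pi\kappa s)^{-d/2}\,\dd s\to\infty$ as
$T\to\infty$. Since $g$ is bounded for $s\ge1$, the function
$\varphi=N_T^{-1}g^2\one_{\{1\le s\le T\}}$ is a weight for large $T$, and
\[
\iint_0^T\varphi^{1-\frac p2}g^p=N_T^{\frac p2-1}\iint_1^Tg^2=N_T^{\frac p2}
\longrightarrow\infty .
\]
Thus \eqref{mass} can be achieved for all $p\in(1,2)$, $\kappa>0$ and
$L_\sigma>0$. This is the range in (4), which includes (1)--(3).

\emph{The case $d\ge3$.} Take $T=1$ and $\varphi=\one_{\{s\le1,\,g>1\}}$. This is
a weight because $\iint_0^1\varphi\le\iint_0^1g=1$. The mass of $w$ is
$c_\lambda(p-1)^pL_\sigma^pA$, where $A:=\iint_0^1g^p\one_{\{g>1\}}$ is strictly
positive. By \eqref{gp},
\[
A\ge\iint_0^1(g^p-g)
=\frac{(2\pi\kappa)^{-d(p-1)/2}}{p^{d/2}\bigl(1-\frac d2(p-1)\bigr)}-1 .
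\]
So the mass tends to infinity as $p\uparrow1+2/d$, as $\kappa\downarrow0$, and as
$L_\sigma\uparrow\infty$, the other parameters being fixed. This gives
\eqref{mass} in cases (1), (2) and (3).

\emph{Iteration.} Let $J_n=\inf\{u_p(t,x):t>nT,\ x\in\R^d\}$. By
Proposition~\ref{prop:conv} and \eqref{mass}, we have $J_0\ge L_f^p$ and
$J_{n+1}\ge2J_n$. Therefore $\un\gamma(p)\ge T^{-1}\log2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Again we may assume $p<2$, and we use the kernel $w$ from the preceding proof.
It is even in $y$, so by \eqref{mass} its mass on $\{y_1>0\}$ exceeds $1$. By
monotone convergence, there is $\epsilon>0$ such that
\[
a:=\int_Sw>1,\qquad\text{where}\quad
S=[\epsilon,T]\times[\epsilon,\epsilon^{-1}]\times
[-\epsilon^{-1},\epsilon^{-1}]^{d-1}.
\]
Let $V_n=\int_{nS}u_p$ be the integral of $u_p$ over the dilated box $nS$. Then
$V_1>0$ because $u_p\ge Y_0^p>0$. Since $S$ is convex, $\zeta+nS\subseteq(n+1)S$
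for every $\zeta\in S$. Integrating \eqref{conv} over $(n+1)S$ therefore gives
$V_{n+1}\ge aV_n$.

The volume of $nS$ is $n^{d+1}$ times that of $S$. Hence there are points
$(t_n,x_n)\in nS$ and a constant $c_0>0$ with
\[
u_p(t_n,x_n)\ge c_0\,a^nn^{-d-1},\qquad n\ge1 .
\]
These points satisfy $n\epsilon\le t_n\le nT$ and
$|x_n|\ge n\epsilon\ge(\epsilon/T)t_n$. Consequently
$\Gamma_p(\epsilon/T)\ge T^{-1}\log a>0$, and so $\un\lambda(p)\ge\epsilon/T>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL}
Q.~Berger, C.~Chong, and H.~Lacoin.
The stochastic heat equation with multiplicative L\'evy noise: existence,
moments, and intermittency.
\emph{Comm. Math. Phys.}, 402(3):2215--2299, 2023.

\bibitem{B73}
D.L.~Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.}, 1(1):19--42, 1973.

\bibitem{B88}
D.L.~Burkholder.
Sharp inequalities for martingales and stochastic integrals.
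\emph{Ast\'erisque}, 157--158:75--94, 1988.

\bibitem{Chong}
C.~Chong.
L\'evy-driven Volterra equations in space and time.
\emph{J. Theor. Probab.}, 30(3):1014--1058, 2017.

\bibitem{CK}
C.~Chong and P.~Kevei.
Intermittency for the stochastic heat equation with L\'evy noise.
\emph{Ann. Probab.}, 47(4):1911--1948, 2019. arXiv:1707.04895.

\bibitem{CoK}
D.~Conus and D.~Khoshnevisan.
On the existence and position of the farthest peaks of a family of stochastic
heat and wave equations.
\emph{Probab. Theory Relat. Fields}, 152(3):681--701, 2012.

\bibitem{FK}
M.~Foondun and D.~Khoshnevisan.
Intermittence and nonlinear parabolic stochastic partial differential equations.
\emph{Electron. J. Probab.}, 14:548--568, 2009.

\bibitem{Garsia}
A.M.~Garsia.
\emph{Martingale Inequalities: Seminar Notes on Recent Progress}.
Benjamin, Reading, MA, 1973.

\bibitem{JS}
J.~Jacod and A.N.~Shiryaev.
\emph{Limit Theorems for Stochastic Processes}.
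Springer, Berlin, 2nd edition, 2003.

\bibitem{MR}
C.~Marinelli and M.~R\"ockner.
On maximal inequalities for purely discontinuous martingales in infinite
dimensions.
In \emph{S\'eminaire de Probabilit\'es XLVI}, pages 293--315. Springer, Cham,
2014.

\bibitem{RX}
\'E.~Ricard and Q.~Xu.
A noncommutative martingale convexity inequality.
\emph{Ann. Probab.}, 44(2):867--882, 2016.

\bibitem{SLB}
E.~Saint Loubert Bi\'e.
\'Etude d'une EDPS conduite par un bruit poissonnien.
\emph{Probab. Theory Relat. Fields}, 111(2):287--321, 1998.

\bibitem{SW}
Y.~Shiozawa and J.~Wang.
Lyapunov exponents and growth indices for fractional stochastic heat equations
with space-time L\'evy white noise.
arXiv:2509.23534, 2025.

\end{thebibliography}

\end{document}
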